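\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathbf L}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The motivic Euler characteristic of $G/N$]
{Open subsets of projective space and the motivic Euler characteristic
of the variety of maximal tori}
\author{Claude}
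\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the normalizer of a split maximal torus in a linear algebraic
group $G$ over a perfect field containing $\sqrt{-1}$. Joshua and Pelaez
proved that $G/N$ has motivic Euler characteristic $1$, once the
characteristic exponent is inverted. We give a short proof that uses no
slice theorem and no structure theory of reductive groups: $G/N$ is the
difference of two torus-stable open subsets of a projective space, and
these can be cut along the coordinate hyperplanes. Combined with
Ananyevskiy's computation of the signature, the method also removes the
hypothesis on $\sqrt{-1}$ for split reductive groups.
\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\smallskip
1. Introduction

2. Additivity of the motivic Euler characteristic

3. Proofs of the main theorems

\section{\bf Introduction}

The space of maximal tori of a compact Lie group has Euler characteristic
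$1$. Through the Becker--Gottlieb transfer \cite{BG}, this number shows
that no cohomological information is lost when the structure group of a
bundle is reduced to the normalizer of a maximal torus. Motivic homotopy
theory has a similar transfer \cite{Le19}, but the Euler characteristic
that controls it is a virtual quadratic form. This paper computes that
form by an elementary method.

Let $k$ be a perfect field with characteristic exponent $p$, so that $p=1$
in characteristic zero. Varieties are quasi-projective over $k$, and may
be empty or disconnected. We work in the motivic stable homotopy category
$\SH(k)[p^{-1}]$. By Morel's theorem (\cite{Mo}, \cite[Theorem 10.12]{BH}),
the endomorphism ring of its unit $\one$ is
\[ R=\GW(k)[p^{-1}]. \]
The rank one form $\form{a}$ corresponds to multiplication by $a$ on the
invertible object $\LL=\A^1/(\A^1\sm 0)$. By theorems of Riou
(\cite{Ri}, \cite[Appendix B]{LYZ}), the spectrum $\Sigma^\infty X_+$ is
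dualizable for every smooth variety $X$.

\begin{definition}
The \emph{Euler characteristic} $\chi(E)$ of a dualizable object $E$ is the
trace of its identity,
\[ \one\xrightarrow{\ \mathrm{coev}\ }E\wedge E^\vee\cong
   E^\vee\wedge E\xrightarrow{\ \mathrm{ev}\ }\one . \]
For a smooth variety $X$ we write $\chi(X)=\chi(\Sigma^\infty X_+)\in R$.
\end{definition}

Morel conjectured that $\chi(G/N)=1$ when $G$ is split reductive and $N$
is the normalizer of a split maximal torus. Levine recorded this as the
\emph{strong form} of \cite[Conjecture 2.1]{Le19}; the \emph{weak form}
asks only for a unit. Our main purpose is to give a simpler proof of the
following theorem of Joshua and Pelaez \cite[Theorem 1.2]{JP}.

\begin{theorem}\label{main}
Let $G$ be a linear algebraic group over $k$, not necessarily connected or
reductive, with a split maximal torus $T$, and let $N=N_G(T)$. Suppose that
$\sqrt{-1}\in k$. Then
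\begin{enumerate}[\rm(i)]
\item $\chi(G/N)=1$ in $\GW(k)$ if $k$ has characteristic $0$;
\item $\chi(G/N)=1$ in $\GW(k)[p^{-1}]$ if $k$ has characteristic $p>0$.
\end{enumerate}
\end{theorem}

As in \cite{JP}, the reason is that $T$ has a single fixed point on $G/N$,
while $\chi(\Gm)=0$. The work lies in showing that the other points
contribute nothing. Since $\chi$ is additive for decompositions into
\emph{smooth} pieces, Joshua and Pelaez apply Thomason's generic slice
theorem \cite[Proposition 4.10]{Th} repeatedly, to cut $G/N$ into products
of tori with smooth geometric quotients.

We avoid constructing any such decomposition. By its very construction,
$G/N$ is an orbit in a projective space, and so it is the difference of two
$T$-stable \emph{open} subsets of that space. We cut these open sets instead
of $G/N$. An open set meets each coordinate torus in an open subset, which
is automatically smooth, and $T$ acts there by translations, which displays
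the required product structure. Thus the slice theorem, the noetherian
induction that goes with it, and the smoothness of fixed point schemes all
drop out. We also need no pre-transfers or comodules, and no reduction to
the reductive case.

Without $\sqrt{-1}$, Levine proved the strong form for $\mathrm{GL}_2$ and
$\mathrm{SL}_2$, and showed that $\chi(G/N)-1$ is killed by $4$ for
$\mathrm{GL}_n$ over $\Q$ \cite[\S2]{Le19}. Ananyevskiy proved the weak form
for all reductive groups \cite{An}. Taking our argument one step further
gives the following statement, which to our knowledge is new.

\begin{theorem}\label{allfields}
Let $G$ be a split connected reductive group over any perfect field $k$,
and let $N$ be the normalizer of a split maximal torus. Then $\chi(G/N)=1$
in $\GW(k)[p^{-1}]$.
\end{theorem}

This is Morel's conjecture in characteristic zero, and the conjecture with
$p$ inverted in characteristic $p$. Its proof uses Ananyevskiy's computation
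of the signature. Neither that computation nor Theorem~\ref{allfields} is
used for Theorem~\ref{main}.

\begin{remark}
The reduction to reductive groups in \cite{JP} identifies $G/N$ with the
corresponding variety for $G/R_u(G)$. These can differ: for a Borel subgroup
of $\mathrm{SL}_2$ they are $\A^1$ and a point. The proof below treats all
$G$ at once, so this issue does not arise.
\end{remark}

Section 2 proves the one cutting formula that we need. Section 3 applies it
to open subsets of projective space and deduces the two theorems.

\smallskip
{\bf Sources of the ideas.}
Computing Euler characteristics from the fixed points of a torus goes back
to Hopf and Samelson \cite{HS}, and in algebraic geometry to
Bia{\l}ynicki-Birula \cite{BB}. Brion and Peyre \cite{BP} use torus actions
in this way to count points of homogeneous varieties, and
Theorem~\ref{torus} is an analogue of their divisibility statements. Its
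case $r=1$ follows from \cite[Theorem 3.2]{JP}. The statements of Section 2
are known, and we prove them so that no result of \cite{JP} is assumed.
Lemma~\ref{may} is due to May \cite{May}. The proof given here is folklore,
in the tradition of Illusie's filtered traces \cite[Chapter V]{Il}.
Proposition~\ref{cut}, with essentially the same proof, is in
\cite[Proposition 1.4]{Le20} and \cite[Theorem 2.9]{JP}. The use of
one-dimensional orbits for Theorem~\ref{allfields} is in the spirit of
Chang and Skjelbred \cite{CS}. Numbered references to
\cite{An,JP,Le19,Le20} follow the arXiv versions.

\section{\bf Additivity of the motivic Euler characteristic}

\subsection{Basic properties}
It is immediate from the definition that $\chi$ is preserved by symmetric
monoidal functors, and that
\[ \chi(E\oplus F)=\chi(E)+\chi(F),\qquad
   \chi(E\wedge F)=\chi(E)\chi(F). \]
Homotopy invariance gives $\chi(\A^n)=1$. We also use the standard value
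$\chi(\LL)=\form{-1}$ \cite[Lemma 1.2]{Le20}. It holds in every
characteristic: the Euler characteristic of an invertible object is the
scalar by which the symmetry acts on its square, and on
$\LL\wedge\LL=\A^2/(\A^2\sm0)$ the symmetry is a linear map of determinant
$-1$.

\begin{lemma}\label{may}
For a cofiber sequence $A\to B\to C$ of dualizable objects,
$\chi(B)=\chi(A)+\chi(C)$.
\end{lemma}

\begin{proof}
Regard $\SH(k)[p^{-1}]$ as a presentably symmetric monoidal stable
$\infty$-category \cite{Ro}. Its filtered objects
$(\cdots\to F_n\to F_{n+1}\to\cdots)$ form another such category under Day
convolution, and the functors
\[ F\longmapsto \operatorname{colim}_n F_n,\qquad
   F\longmapsto \textstyle\bigoplus_n F_n/F_{n-1} \]
are symmetric monoidal (see \cite{GP} or \cite[\S3]{Lu}). Let $E(n)$ be the
filtered object that is $0$ below degree $n$ and constantly $E$ from degree
$n$ on. The functor $E\mapsto E(0)$ is fully faithful and symmetric monoidal,
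and both displayed functors are left inverse to it. They therefore agree on
endomorphisms of the unit $\one(0)$.

Take $F=(\cdots\to0\to A\to B=B=\cdots)$, with $A$ in degree $0$. It is an
extension of $C(1)=C(0)\wedge\one(1)$ by $A(0)$, and $\one(1)$ is invertible,
so $F$ is dualizable. Applying the two functors to $\chi(F)$ gives
$\chi(B)=\chi(A\oplus C)$.
\end{proof}

\subsection{Additivity for smooth varieties}

\begin{proposition}\label{cut}
If $Z$ is a smooth closed subvariety of pure codimension $c$ in a smooth
variety $X$, then
\begin{equation}\label{eq:cut}
 \chi(X)=\chi(X\sm Z)+\form{-1}^c\chi(Z).
\end{equation}
\end{proposition}

\begin{proof}
Homotopy purity \cite[\S3, Theorem 2.23]{MV} identifies $X/(X\sm Z)$ with
the Thom space of the normal bundle $\nu$. For $V\subset Z$ open, put
$d(V)=\chi(\Th(\nu|_V))-\form{-1}^c\chi(V)$. By Lemma~\ref{may} it suffices
to show that $d(Z)=0$. If $\nu|_V$ is trivial, then
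$\Th(\nu|_V)=\LL^{\wedge c}\wedge V_+$ and $d(V)=0$. For such a $V$ and any
open $V'\subset Z$, Lemma~\ref{may} applied to the Mayer--Vietoris sequences
gives
\[ d(V\cup V')=d(V)+d(V')-d(V\cap V')=d(V'). \]
Since finitely many such $V$ cover $Z$, we get $d(Z)=d(\emptyset)=0$.
\end{proof}

Taking $Z=\{0\}\subset\A^1$, we find
\[ \delta:=\chi(\Gm)=1-\form{-1}. \]
If $\sqrt{-1}\in k$, then $\form{-1}=1$ and $\delta=0$.

\section{\bf Proofs of the main theorems}

Let a split torus $T$ act linearly on $\PP^m$, and choose homogeneous
coordinates $z_0,\dots,z_m$ in which the action is diagonal. By orbits we
mean orbits of geometric points. For a nonempty $I\subset\{0,\dots,m\}$, let
\[ O_I=\{z\in\PP^m : z_i\neq0\iff i\in I\}=\Gm^I/\Gm . \]
This is a split torus, and its closure is the union of the $O_J$ with
$J\subset I$. The group $T$ acts on it by translations, through a
homomorphism $T\to O_I$. The image is a split subtorus $S_I$, and the orbits
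in $O_I$ are the cosets of $S_I$.

\begin{proposition}\label{open}
If $W\subset\PP^m$ is open and $T$-stable, and all orbits in $W$ have
dimension at least $r$, then $\chi(W)\in\delta^rR$.
\end{proposition}

\begin{proof}
Remove the sets $W\cap O_I$ from $W$ one at a time, in order of increasing
$|I|$. Each is smooth, being open in $O_I$, and is closed in what remains of
$W$. So \eqref{eq:cut} gives
\[ \chi(W)=\sum_I\form{-1}^{m+1-|I|}\,\chi(W\cap O_I). \]
A surjection of character lattices splits, so $O_I=S_I\times Q_I$ for a
subtorus $Q_I$. Since $W\cap O_I$ is stable under $S_I$, it equals
$S_I\times(W\cap Q_I)$. Hence
\[ \chi(W\cap O_I)=\delta^{\dim S_I}\,\chi(W\cap Q_I), \]
and $\dim S_I\ge r$ unless $W\cap O_I$ is empty.
\end{proof}

\begin{theorem}\label{torus}
Let $U\subset\PP^m$ be a smooth, equidimensional, $T$-stable locally closed
subvariety. If all orbits in $U$ have dimension at least $r$, then
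$\chi(U)\in\delta^rR$.
\end{theorem}

\begin{proof}
Let $\Omega\supset U$ be the union of the $O_I$ with $\dim S_I\geq r$. It is
open in $\PP^m$, because $S_I$ projects onto $S_J$ when $J\subset I$. The
sets
\[ W=\Omega\sm(\overline U\sm U),\qquad W'=\Omega\sm\overline U \]
are open and $T$-stable, and $U$ is closed in $W$ with complement $W'$. By
\eqref{eq:cut} and Proposition~\ref{open},
\[ \form{-1}^{m-\dim U}\chi(U)=\chi(W)-\chi(W')\in\delta^rR . \]
This suffices, as $\form{-1}$ is a unit.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Chevalley's theorem, $N$ is the stabilizer of a line in a
finite-dimensional representation of $G$ over $k$, and $X=G/N$ is the orbit
of the corresponding point $x_0\in\PP^m(k)$
\cite[Theorems 4.27 and 7.18]{Mi}. Thus $X$ is smooth, equidimensional,
locally closed and $T$-stable in $\PP^m$.

Identify a geometric point $gN$ of $X$ with the maximal torus
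$T'=gTg^{-1}$. For any subtorus $S\subset T$,
\begin{equation}\label{eq:fixed}
 S\text{ fixes the point }T'\iff S\subset T'.
\end{equation}
Indeed, if the connected group $S$ normalizes $T'$, then it centralizes
$T'$, by the rigidity of tori \cite[8.10]{Bo}. So $ST'$ is a torus, and it
equals $T'$ by maximality. The converse is clear.

Taking $S=T$ shows that $x_0$ is the only fixed point. As $T$ is connected,
all other orbits have positive dimension, so
$\chi(X\sm x_0)\in\delta R$ by Theorem~\ref{torus}. Since
$\sqrt{-1}\in k$, we have $\delta=0$ and $\form{-1}=1$. Now \eqref{eq:cut}
gives
\[ \chi(X)=\chi(X\sm x_0)+\form{-1}^{\dim X}=1. \qedhere \]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{allfields}]
We keep the notation of the last proof, and use the standard theory of split
reductive groups \cite[Chapters 20, 21 and 23]{Mi}. The pair $(G,T)$ comes
from a split pair over the prime field, and $\chi$ commutes with extension
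of the base field. Theorem~\ref{main} covers characteristic $2$. So we may
assume that $k=\Q$, or that $k=\mathbb F_p$ with $p$ odd.

\smallskip
\emph{Step 1: $\chi(X)-1\in\delta^2R$.}
For a positive root $\alpha$, let $T_\alpha\subset T$ be the subtorus of
codimension one on which $\alpha$ is trivial. Let $G_\alpha$ be its
centralizer, and let $X_\alpha=G_\alpha/N_{G_\alpha}(T)$ be the
$G_\alpha$-orbit of $x_0$. The geometric points of $X_\alpha$ are the maximal
tori of $G_\alpha$, that is, the maximal tori of $G$ containing $T_\alpha$.
By \eqref{eq:fixed} these are the fixed points of $T_\alpha$, so $X_\alpha$
is closed in $X$. For distinct positive roots $\alpha$ and $\beta$, the tori
$T_\alpha$ and $T_\beta$ generate $T$, so $X_\alpha$ and $X_\beta$ meet only
at $x_0$.

The center of $G_\alpha$ lies in $T$, and the quotient by it is
$\mathrm{PGL}_2$. Hence $X_\alpha$ is the variety of maximal tori of
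$\mathrm{PGL}_2$. This is the orbit of $[uv]$ in the projective plane of
quadratic forms in two variables $u,v$, namely the complement of the conic
of squares. That conic is isomorphic to $\PP^1$, so by \eqref{eq:cut} its
complement has the same Euler characteristic as the complement of a line.
Therefore
\[ \chi(X_\alpha)=\chi(\A^2)=1,\qquad
   \chi(X_\alpha\sm x_0)=1-\form{-1}^2=0. \]
Remove from $X$ first the point $x_0$ and then the disjoint smooth surfaces
$X_\alpha\sm x_0$, and call the result $U$. The dimension of $X$ is the
number of roots, which is even. So \eqref{eq:cut} gives $\chi(X)=1+\chi(U)$.

Suppose that a point $T'\neq T$ of $X$ has a one-dimensional orbit. It is
then fixed by a subtorus $S\subset T$ of codimension one. By
\eqref{eq:fixed}, the centralizer of $S$ contains both $T$ and $T'$, so its
Lie algebra is larger than that of $T$. Thus some positive root $\alpha$ is
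trivial on $S$, whence $S=T_\alpha$ and $T'\in X_\alpha$. All orbits in $U$
therefore have dimension at least $2$, and Theorem~\ref{torus} gives
$\chi(U)\in\delta^2R$.

\smallskip
\emph{Step 2: the ideal $\delta^2R$.}
We have $\delta^2=2\form1-2\form{-1}$. Over $\mathbb F_p$ this is zero,
since forms are classified by rank and discriminant. This proves the theorem
in positive characteristic.

Over $\Q$, write $\delta^2=4\form1-2h$, where $h=\form1+\form{-1}$ is the
hyperbolic plane. We have $\form a h=h$ for all $a\in\Q^\times$. If $a>0$,
then $a$ is the norm of a rational Hamilton quaternion, by the four-square
theorem, and multiplication by that quaternion shows that
$4\form a=4\form1$. So $\form a\delta^2=\delta^2$ for $a>0$, while
$\form{-1}\delta^2=-\delta^2$. The classes $\form a$ generate $\GW(\Q)$
additively, so $\delta^2R=\mathbb Z\,\delta^2$.

By Step 1, then, $\chi(X)=1+n\delta^2$ for some integer $n$. This form has
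signature $1+4n$. Ananyevskiy \cite[Corollary 4.10]{An} proved that
$\chi(G/N)$ has signature $1$ for every reductive group $G$ over
$\mathbb R$, with $N$ the normalizer of a maximal torus. Hence $n=0$.
\end{proof}

\end{document}
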